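\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\Cstar}{\mathrm C^*}
\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fin}{Fin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremi}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definitioni}[theoremi]{Definition}
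\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{The Open Colouring Axiom and coronas of $\Cstar$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Open Colouring Axiom makes every isomorphism
between coronas of separable $\Cstar$-algebras topologically trivial. This
contains a theorem of McKenney and Vignati and its later extension by Vignati,
and it removes Martin's Axiom from both.
\end{abstract}
\maketitle

\section{Introduction}

Brown, Douglas and Fillmore \cite{BDF} asked whether the Calkin algebra has an
outer automorphism. The answer depends on set theory. Phillips and Weaver
\cite{PW} constructed one from the Continuum Hypothesis, and Farah
\cite{Farah.C} proved that there is none under Todor\v cevi\'c's Open Colouring
Axiom, $\OCA$. The Boolean algebra $\cP(\NN)/\Fin$ had shown the same behaviour
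earlier. Shelah \cite{Shelah} found a model in which all its automorphisms come
from bijections between cofinite subsets of $\NN$, and Veli\v ckovi\'c
\cite{Vel} derived this conclusion from $\OCA$ and Martin's Axiom $\MA$. De
Bondt, Farah and Vignati \cite{DFV} have since shown that $\OCA$ is enough. The
survey \cite{Survey} describes the subject as a whole.

Both the Calkin algebra and $\ell_\infty/c_0$ are \emph{coronas}, that is,
quotients $\cQ(A)=\cM(A)/A$ of the multiplier algebra of a $\Cstar$-algebra
$A$. We write $\pi$ for every such quotient map. When $A$ is separable, the
unit ball $\cM(A)_{\le1}$ is a Polish space in the strict topology. Coskey and
Farah \cite{CF} used this to single out the isomorphisms that have a definable
description.

\begin{definitioni}
Let $A$ and $B$ be separable $\Cstar$-algebras. An isomorphism
$\Lambda\colon\cQ(A)\to\cQ(B)$ is \emph{topologically trivial} if
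\[
\Gamma_\Lambda=\{(a,b)\in\cM(A)_{\le1}\times\cM(B)_{\le1}\mid
\Lambda(\pi(a))=\pi(b)\}
\]
is a Borel set for the strict topologies.
\end{definitioni}

They conjectured that the Proper Forcing Axiom leaves no room for other
automorphisms. The main theorem of McKenney and Vignati \cite{MV} says that,
under $\OCA+\MA$, every isomorphism $\cQ(A)\to\cQ(B)$ is topologically trivial,
provided that $A$ has the metric approximation property and both algebras have
increasing approximate identities of projections. Vignati \cite{Vignati} then
removed the hypotheses on $A$ and $B$, keeping the same axioms. We prove the
following.

\begin{theoremi}\label{thmi:Borel}
Assume $\OCA$, and let $A$ and $B$ be separable $\Cstar$-algebras. Then every
isomorphism $\Lambda\colon\cQ(A)\to\cQ(B)$ is topologically trivial. In fact,
$\Gamma_\Lambda$ is an $F_{\sigma\delta}$ set.
\end{theoremi}

The proofs in \cite{MV} and \cite{Vignati} have two long stages. The first is
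the noncommutative $\OCA$ lifting theorem \cite[\S\S4--5]{MV}. It lifts maps
defined on reduced products of finite-dimensional spaces, on a large ideal of
coordinates, and its proof applies $\MA$ to a ccc forcing. The second stage
stratifies the corona by such spaces, applies $\OCA$ to the resulting family of
lifts, and assembles them into a Borel description of $\Gamma_\Lambda$. The
metric lifting theorem of De Bondt and Vignati \cite{DV} shortens part of the
second stage, as in \cite{VY}, but the first stage is still used there.

Our proof is shorter because it lifts much less. We fix a countable set $D$ of
contractions in $A$, called blocks, and look for one function $h\colon D\to B$
such that every sequence of blocks tending to infinity has a \emph{subsequence}
along which $\Lambda$ sends $\sum x_j$ to $\sum h(x_j)$. This weak requirement
already determines $\Lambda$:
\[
(a,b)\in\Gamma_\Lambda\iff
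\lim_{x,x'\to\infty}\bigl(\norm{ax-x'}-\norm{bh(x)-h(x')}\bigr)=0 .
\]
The right-hand side is visibly Borel. Since no multiplier ever has to be
decomposed, the stratification and the finite-dimensional approximations
disappear. Since we may always pass to subsequences, partial functions with the
property required of $h$ are easy to compare and to glue. A single
uniformization statement, used twice, then replaces both the forcing argument
and the colouring arguments of the second stage. We neither use nor reprove the
lifting theorem of \cite{MV}. The proof of Theorem~\ref{thmi:Borel} quotes only
basic facts about multiplier algebras and the textbook results listed in
\S\ref{ss:dst}.

Several of the techniques are borrowed, although we prove everything we need
from them. Lemma~\ref{lem:colour} adapts Veli\v ckovi\'c's colouring of a
treelike almost disjoint family \cite{Vel}, whose operator-algebraic forms are
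in \cite{Farah.C} and \cite{MV}. Lemma~\ref{lem:cubes} is a version of the
diagonal argument that reduces countably many Borel lifts to one; see
\cite{Vel}, \cite{Farah.AQ} and \cite[\S3]{Biba}. Lemma~\ref{lem:stab} uses
stabilizers, as in \cite{Just}, \cite{Farah.AQ} and \cite{MV}. The product
space in Lemma~\ref{lem:conflicts} comes from Moore \cite[\S5]{Moore}. Asking
for many witnesses at each splitting node, and then splitting large families as
in Lemma~\ref{lem:large}, is the method of \cite{DFV}, developed further in
\cite{Biba} and \cite{DV}. What we add is the notion of lift described above,
the formula for $\Gamma_\Lambda$, and the observation that this method then
handles the whole passage from local to global.

The function $h$ also gives the theorem of \cite[\S6]{MV} on reduced products,
again without $\MA$ or approximation properties.

\begin{theoremi}\label{thmi:redprod}
Assume $\OCA$. Let $A_n$ and $B_n$ be nonzero separable unital
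$\Cstar$-algebras whose only central projections are $0$ and $1$. For every
isomorphism $\Lambda\colon\prod A_n/\bigoplus A_n\to\prod B_n/\bigoplus B_n$
there are a bijection $g$ between cofinite subsets of $\NN$ and maps
$\varphi_n\colon A_n\to B_{g(n)}$ whose coordinatewise action lifts $\Lambda$.
\end{theoremi}

Section~\ref{sec:prel} contains preliminaries. In \S\ref{sec:statements} we
state the lifting theorem and reduce it to two propositions, which are proved
in \S\ref{sec:proofs}. Theorems~\ref{thmi:Borel} and~\ref{thmi:redprod} are
deduced in \S\ref{sec:Borel} and \S\ref{sec:redprod}, and
\S\ref{sec:questions} records a question.

\section{Preliminaries}\label{sec:prel}

\subsection{Descriptive set theory}\label{ss:dst}
For a countable set $V$ we identify $\cP(V)$ with the compact space $2^V$. If
$C\subseteq Y\times Y'$ and $y\in Y$, then $C_y$ is the section of $C$ at $y$.
We use the usual closure properties of analytic sets, and the following facts.
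\begin{itemize}
\item[(D1)] Analytic sets have the Baire property, and a Baire-measurable map
between Polish spaces is continuous on a dense $G_\delta$ set
\cite[21.6 and 8.38]{Kechris}.
\item[(D2)] (Jankov, von Neumann.) If $Y,Y'$ are Polish and
$C\subseteq Y\times Y'$ is analytic with nonempty sections, then there is a
Baire-measurable $G\colon Y\to Y'$ with $G(y)\in C_y$ for all $y$
\cite[18.1]{Kechris}.
\item[(D3)] (Novikov.) If $Y$ is standard Borel, $Y'$ is Polish and
$C\subseteq Y\times Y'$ is analytic, then
$\{y\mid C_y\text{ is comeager}\}$ is analytic \cite[29.22]{Kechris}.
\item[(D4)] If $V$ is countably infinite and $Z\subseteq\cP(V)$ is comeager,
then there are a partition of $V$ into finite sets $K_i$ and sets
$\sigma_i\subseteq K_i$ such that $Z$ contains every $S\subseteq V$ with
$S\cap K_i=\sigma_i$ for infinitely many $i$ \cite[Theorem~5.2]{Blass}.
\end{itemize}

\subsection{The Open Colouring Axiom}
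A graph on a topological space is \emph{open} if its edge relation is an open
subset of the square. The axiom $\OCA$ \cite[\S8]{Tod} says that an open graph
on a separable metrizable space either has an uncountable complete subgraph, or
its vertices can be covered by countably many independent sets. It follows from
the Proper Forcing Axiom. We use it only in this form.

\subsection{$\Cstar$-algebras}
Our reference is \cite{Farah.Book}. Let $A$ be a separable nonunital
$\Cstar$-algebra, and fix an approximate identity $(e_n)$ of positive
contractions with $e_{n+1}e_n=e_n$. Closed balls of $\cM(A)$ always carry the
strict topology. They are Polish, and they make $\cM(A)$ a standard Borel
space. On bounded sets multiplication is jointly continuous and the norm is
lower semicontinuous. The function
$z\mapsto\norm{\pi(z)}=\lim_n\norm{z(1-e_n)}$ is Borel.

For $\ell<r$ choose a countable dense subset $D_{\ell,r}$ of the unit ball of
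\[
A_{\ell,r}=\{x\in A\mid (e_r-e_\ell)x=x=x(e_r-e_\ell)\}.
\]
Let $D$ be the disjoint union of the sets $D_{\ell,r}$, and call its elements
\emph{blocks}. Thus a block $x$ is a contraction in $A$ labelled by two numbers
$\ell(x)<r(x)$. We write $x\to\infty$ for $\ell(x)\to\infty$. Blocks $x$ and
$x'$ are \emph{disjoint} if $r(x)<\ell(x')$ or $r(x')<\ell(x)$. In this case
their local units $e_{r(x)}-e_{\ell(x)}$ and $e_{r(x')}-e_{\ell(x')}$ are
orthogonal. So if $X$ is a set of pairwise disjoint blocks and $S\subseteq X$,
the series
\[
x_S=\sum_{x\in S}x,\qquad u_S=\sum_{x\in S}(e_{r(x)}-e_{\ell(x)})
\]
converge strictly to contractions, and
$\norm{\pi(x_S)}=\limsup_{x\in S}\norm{x}$ for infinite $S$. For
$S,T\subseteq X$ we have
\[
u_Tx_S=x_Su_T=x_{S\cap T},\qquad\text{and}\qquad
u_Su_T=0\ \text{ if } S\cap T=\emptyset .
\]

A sequence in $A$ is \emph{null} if it is bounded and tends strictly to $0$.

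\begin{lemma}\label{lem:null}
Let $(c_j)$ be a null sequence in $A$.
\begin{enumerate}
\item If the $c_j$ are contractions, there are blocks $x_j\to\infty$ with
$\norm{c_j-x_j}\to0$.
\item There is an infinite $S\subseteq\NN$ such that, for every infinite
$T\subseteq S$, the series $\sum_{j\in T}c_j$ converges strictly and
$\norm{\pi(\sum_{j\in T}c_j)}=\limsup_{j\in T}\norm{c_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ell_j\to\infty$ slowly enough, and then let $r_j>\ell_j+2$ be large
enough, that $p_j=e_{r_j-1}-e_{\ell_j+1}$ satisfies
$\norm{p_jc_jp_j-c_j}\to0$. The element $p_jc_jp_j$ is a contraction in
$A_{\ell_j,r_j}$, so it can be approximated from $D_{\ell_j,r_j}$.

(2) Rescale and apply (1). Choose $S$ so that the blocks $x_j$, for $j\in S$,
are pairwise disjoint and $\sum_{j\in S}\norm{c_j-x_j}<\infty$.
\end{proof}

\section{A lifting theorem I: Statements}\label{sec:statements}

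\begin{notation}
In this section and the next, $A$ and $B$ are separable nonunital
$\Cstar$-algebras and $\Lambda\colon\cQ(A)\to\cQ(B)$ is a $^*$-homomorphism.
The set of blocks of $A$ is $D$, and $(v_n)$ is an approximate identity of
positive contractions for $B$ with $v_{n+1}v_n=v_n$. We say that $b\in\cM(B)$
\emph{$\e$-represents} $a\in\cM(A)$ if
$\norm{\pi(b)-\Lambda(\pi(a))}\le\e$. When $\e=0$ we say that $b$
\emph{represents} $a$.
\end{notation}

\begin{definition}
Bounded sequences $(x_j)$ in $A$ and $(y_j)$ in $B$ are \emph{matched} if, for
every $S\subseteq\NN$, the series $\sum_{j\in S}x_j$ and $\sum_{j\in S}y_j$
converge strictly and the second represents the first.

An \emph{asymptotic lift} on $X\subseteq D$ is a function $f\colon X\to B$ such
that every sequence in $X$ tending to infinity has a subsequence $(x_j)$ which
is matched with $(f(x_j))$.
\end{definition}

Matched sequences are null, and they remain matched along every subsequence. A
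restriction of an asymptotic lift is an asymptotic lift.

\begin{theorem}\label{thm:lifting}
Assume $\OCA$. There is an asymptotic lift on $D$.
\end{theorem}

Any two asymptotic lifts agree at infinity.

\begin{lemma}\label{lem:coherent}
If $f$ and $g$ are asymptotic lifts, then $\norm{f(x)-g(x)}\to0$ as
$x\to\infty$ in $\dom f\cap\dom g$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$ and $x_j\to\infty$ with
$\norm{f(x_j)-g(x_j)}>\delta$. We may assume that $(x_j)$ is matched with both
$(f(x_j))$ and $(g(x_j))$. Then $(f(x_j)-g(x_j))$ is null and every subseries
has its sum in $B$. This contradicts Lemma~\ref{lem:null}(2), applied to $B$.
\end{proof}

Theorem~\ref{thm:lifting} follows from two propositions. The first produces
asymptotic lifts on small sets. Below, $2^n$ is the set of binary strings of
length $n$.

\begin{proposition}\label{prop:local}
Assume $\OCA$. Let $x_{s,t}$, for $n\in\NN$ and $s,t\in2^n$, be pairwise
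disjoint blocks. Then there are $\xi,\eta\in2^\NN$ and an asymptotic lift on
$\{x_{\xi\rs n,\eta\rs n}\mid n\in\NN\}$.
\end{proposition}

The second glues asymptotic lifts. A \emph{level function} on $X\subseteq D$ is
an unbounded $\lambda\colon X\to\NN$ such that a sequence in $X$ tends to
infinity exactly when its levels do. A sequence $(w_i)$ of finite subsets of
$X$ is \emph{wide} if, for every $i$, the set $\lambda[w_i]$ has at least
$4^{i+1}$ elements and all of them are at least $i$.

\begin{proposition}\label{prop:glue}
Assume $\OCA$, and let $\lambda$ be a level function on $X\subseteq D$. Suppose
that for every wide sequence $(w_i)$ there is an asymptotic lift whose domain
meets every $w_i$. Then there is an asymptotic lift on $X$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
First let $X\subseteq D$ be an infinite set on which $\ell$ is finite-to-one.
Choose $0=n_0<n_1<\cdots$ so that $r(x)<n_{k+1}$ whenever $x\in X$ and
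$\ell(x)<n_k$. Put $\lambda(x)=k$ if $n_k\le\ell(x)<n_{k+1}$. This is a level
function on $X$, and blocks whose levels differ by at least $2$ are disjoint.

Given a wide sequence $(w_i)$, pick $4^i$ blocks from $w_i$, for
$i=0,1,\dots$, so that the levels of any two picked blocks differ by at least
$2$. This can be done one block at a time: when we pick from $w_i$, fewer than
$4^{i+1}/3$ blocks have been picked, and each of them excludes at most three
levels. Index the blocks picked from $w_i$ by $2^i\times2^i$.
Proposition~\ref{prop:local} gives an asymptotic lift whose domain meets every
$w_i$. By Proposition~\ref{prop:glue} there is an asymptotic lift on $X$.

Now consider $D$ with the level function $\ell$. If $(w_i)$ is wide, then
$\ell$ is finite-to-one on $\bigcup_iw_i$, so we have just found an asymptotic
lift on this set. Apply Proposition~\ref{prop:glue} again.
\end{proof}

\section{A lifting theorem II: Proofs}\label{sec:proofs}

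\subsection{Proof of Proposition~\ref{prop:local}}
Let $X$ be the set of all the blocks $x_{s,t}$, and put
\[
W_\xi=\{x_{\xi\rs n,t}\mid n\in\NN,\ t\in2^n\},\qquad
W_{\xi,\eta}=\{x_{\xi\rs n,\eta\rs n}\mid n\in\NN\}.
\]
For each $S\subseteq X$ fix contractions $F(S)$ and $q_S$ in $\cM(B)$ which
represent $x_S$ and $u_S$, respectively.

Let $\e>0$. A set $C\subseteq\cP(X)\times\cM(B)$ is \emph{$\e$-correct at $S$}
if $C_S$ is nonempty and each of its elements $\e$-represents $x_S$. Let
$\cJ_\e$ be the family of those $W\subseteq X$ for which some analytic $C$ is
$\e$-correct at every $S\subseteq W$.

The family $\cJ_\e$ is a (possibly improper) ideal containing the finite sets.
Only closure under unions needs an argument. If $C^0$ and $C^1$ are witnesses
for disjoint sets $W^0$ and $W^1$, then
\[
\{(S,\ q_{W^0}z_0q_{W^0}+q_{W^1}z_1q_{W^1})\mid
z_i\in C^i_{S\cap W^i}\text{ for }i=0,1\}
\]
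is a witness for $W^0\cup W^1$. Indeed, $\pi(q_{W^0})$ and $\pi(q_{W^1})$ are
orthogonal positive contractions, so the norm of the sum of the two errors is
the larger of their norms.

\begin{lemma}\label{lem:colour}
Assume $\OCA$ and let $\e>0$. For all but countably many $\xi$ there are
analytic sets $C^n$, for $n\in\NN$, such that for comeager many
$S\subseteq W_\xi$ some $C^n$ is $\e$-correct at $S$.
\end{lemma}

\begin{proof}
Our vertices are the pairs $p=(\xi,S)$ with $S\subseteq W_\xi$. Write
$b_p=F(S)$ and $q_p=q_{W_\xi}$. Identifying $p$ with $(\xi,S,b_p,q_p)$ gives a
separable metrizable topology on the vertices. Call $(\xi,S)$ and $(\xi',S')$
\emph{compatible} if $\xi\ne\xi'$ and $S\cap W_{\xi'}=S'\cap W_\xi$. This is an
open relation, because $W_\xi\cap W_{\xi'}$ is finite and depends only on the
longest common initial segment of $\xi$ and $\xi'$. Put
$\delta(p,p')=b_pq_{p'}-q_pb_{p'}$ and
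\[
d(p,p')=\norm{\delta(p,p')-\delta(p',p')}
=\norm{(b_p-b_{p'})q_{p'}+(q_{p'}-q_p)b_{p'}} .
\]
Join $p$ and $p'$ if they are compatible and $d(p,p')>\e$ or $d(p',p)>\e$. This
graph is open.

Suppose that $H$ is an uncountable complete subgraph, and let $R$ be the union
of the second coordinates of its vertices. Compatibility gives $R\cap W_\xi=S$
for all $(\xi,S)\in H$. So, for $p\in H$, the elements $k_p=b_p-q_pF(R)$ and
$k'_p=b_p-F(R)q_p$ belong to $B$. For all $p,p'\in H$ we have
\[
\delta(p,p')=k_pq_{p'}-q_pk'_{p'} .
\]
As $H$ is uncountable, separability gives $p\in H$ and
$p_j\in H\setminus\{p\}$ such that $k_{p_j}\to k_p$ and $k'_{p_j}\to k'_p$ in
norm and $q_{p_j}\to q_p$ strictly. Then $\delta(p,p_j)$, $\delta(p_j,p)$ and
$\delta(p_j,p_j)$ all converge in norm to $\delta(p,p)$. Hence $p_j$ is not
joined to $p$ for large $j$, a contradiction.

By $\OCA$ the vertices are covered by independent sets $H_n$. For $n\in\NN$ and
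$U$ in a fixed countable base, let $N(n,U)$ be the set of vertices in
$H_n\cap U$ that are compatible with no vertex in $H_n\cap U$. Given a finite
$K\subseteq X$ and $\sigma\subseteq K$, there is at most one $\xi$ such that
$K\subseteq W_\xi$ and the section $N(n,U)_\xi$ is dense in
$\{S\subseteq W_\xi\mid S\cap K=\sigma\}$. For if $\xi\neq\xi'$ were two such,
both sections would contain a set whose trace on $W_\xi\cap W_{\xi'}$ is
$\sigma$, and $N(n,U)$ would contain two compatible vertices. Thus for all but
countably many $\xi$, every $N(n,U)_\xi$ is nowhere dense in $\cP(W_\xi)$.

Fix such a $\xi$ and write $q=q_{W_\xi}$. Let $E^n$ be the set of pairs
$(S,z)\in\cP(W_\xi)\times\cM(B)_{\le1}$ such that
\begin{equation}\label{eq:E}
\norm{(z-b_{p'})q_{p'}+(q_{p'}-q)b_{p'}}\le\e
\quad\text{for all $p'\in H_n$ compatible with $(\xi,S)$}.
\end{equation}
This set is closed, so $C^n=\{(S,zq)\mid(S,z)\in E^n\}$ is analytic. For
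comeager many $S\subseteq W_\xi$, the vertex $p=(\xi,S)$ lies in no $N(n,U)$.
Take such an $S$, and $n$ with $p\in H_n$. Since $H_n$ is independent,
$(S,b_p)\in E^n$. Moreover, $p$ is the limit of a sequence of vertices of $H_n$
compatible with $p$. Passing to the limit in \eqref{eq:E} gives
$\norm{(z-b_p)q}\le\e$ for every $z\in E^n_S$. Since $b_pq$ represents $x_S$,
the set $C^n$ is $\e$-correct at $S$.
\end{proof}

\begin{lemma}\label{lem:cubes}
Let $W\subseteq X$, and let $C^n$ be analytic sets such that for comeager many
$S\subseteq W$ some $C^n$ is $\e$-correct at $S$. Then $W$ does not contain
infinitely many pairwise disjoint sets outside $\cJ_{2\e}$.
\end{lemma}

\begin{proof}
Call a set \emph{big} if it contains infinitely many pairwise disjoint sets
outside $\cJ_{2\e}$. A big set can be partitioned into two big sets. Since
$\cJ_{2\e}$ is an ideal, every partition of a big set into two pieces has a big
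piece, and a cofinite subset of a big set is big. A \emph{big cube} is a set
$[\rho,V]=\{\rho\cup S\mid S\subseteq V\}$ with $V$ big and
$\rho\cap V=\emptyset$. We first observe:
\begin{itemize}
\item[$(*)$] If $V$ is big and $Z\subseteq\cP(V)$ is comeager in a nonempty
open set, then $Z$ contains a big cube.
\end{itemize}
Indeed, fixing finitely many coordinates reduces this to the case where $Z$ is
comeager. Take $K_i$ and $\sigma_i$ from (D4). One of $\bigcup_iK_{2i}$ and
$\bigcup_iK_{2i+1}$ is big, say the first. Then
$[\bigcup_i\sigma_{2i+1},\bigcup_iK_{2i}]\subseteq Z$.

Suppose that $W$ is big. Let $Y_n$ be the set of $S\subseteq W$ at which $C^n$
is $\e$-correct. By $(*)$ some big cube is contained in $\bigcup_nY_n$. There
are then $n$ and a big cube $[\rho,V]\subseteq\cP(W)$ all of whose big subcubes
meet $Y_n$. Otherwise we could build a decreasing sequence of big cubes inside
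$\bigcup_nY_n$, the $n$th of which misses $Y_n$, and this contradicts
compactness.

Partition $V$ into big sets $V_0$ and $V_1$. For $T\subseteq V_0$, the set
\[
Y(T)=\{R\subseteq V_1\mid\rho\cup T\cup R\in Y_n\}
\]
meets every big cube in $\cP(V_1)$. By $(*)$, it meets every comeager subset of
$\cP(V_1)$, and every superset of it with the Baire property is comeager. For
$z\in\cM(B)$ put
\[
Z(T,z)=\{R\subseteq V_1\mid
\norm{\pi(z'q_{V_0}-z)}\le\e\text{ for some }z'\in C^n_{\rho\cup T\cup R}\}.
\]
The relation $R\in Z(T,z)$ is analytic in $(T,z,R)$. So, by (D3),
\[
C=\{(T,z)\mid T\subseteq V_0\text{ and $Z(T,z)$ is comeager}\}
\]
is analytic.

If $R\in Y(T)$, then $C^n_{\rho\cup T\cup R}$ is nonempty, and $z'q_{V_0}$
$\e$-represents $x_T$ for each of its elements $z'$. Therefore $Z(T,F(T))$
contains $Y(T)$, and so $F(T)\in C_T$. Conversely, if $z\in C_T$ then $Z(T,z)$
meets $Y(T)$, and so $z$ $2\e$-represents $x_T$. Thus $C$ witnesses that
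$V_0\in\cJ_{2\e}$. This is impossible, as $V_0$ is big.
\end{proof}

\begin{lemma}\label{lem:stab}
If $W\subseteq X$ is infinite and belongs to $\cJ_\e$ for every $\e>0$, then
there is an asymptotic lift on $W$.
\end{lemma}

\begin{proof}
Let $C^k$ witness that $W\in\cJ_{1/k}$. For $S\subseteq W$, a contraction $z$
represents $x_S$ if and only if for every $k$ there is $z'\in C^k_S$ with
$\norm{\pi(z-z')}\le1/k$. This is an analytic condition on $(S,z)$. By (D2)
there is a Baire-measurable $G\colon\cP(W)\to\cM(B)_{\le1}$ such that $G(S)$
represents $x_S$ for all $S$. By (D1), $G$ is continuous on a dense $G_\delta$
set $Z$, which we may shrink to be invariant under finite changes. Write
$Z=\bigcap_iO_i$, where the sets $O_i$ are open and decreasing. Identify $W$
with $\NN$ by listing its blocks in increasing order of $\ell$.

We construct a partition of $\NN$ into consecutive finite intervals $I_i$, sets
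$\rho_i\subseteq I_i$, and numbers $m_0<m_1<\cdots$ as follows.
\begin{itemize}
\item[(a)] If $S\cap I_i=\rho_i$, then $S\in O_i$.
\item[(b)] If $S,S'\in Z$ have trace $\rho_i$ on $I_i$ and agree above $I_i$,
then $\norm{(1-v_{m_i})(G(S)-G(S'))}\le2^{-i}$.
\item[(c)] If $S,S'\in Z$ have trace $\rho_i$ on $I_i$ and agree below $I_i$,
then $\norm{v_{m_i}(G(S)-G(S'))}\le2^{-i}$.
\end{itemize}
Suppose that the earlier intervals cover $[0,L)$. For $\tau\subseteq[0,L)$
write $S^\tau=\tau\cup(S\setminus[0,L))$. Since $G(S^\tau)-G(S^{\tau'})\in B$,
the relatively closed sets
\[
Z_m=\{S\in Z\mid\norm{(1-v_m)(G(S^\tau)-G(S^{\tau'}))}\le2^{-i}
\text{ for all }\tau,\tau'\subseteq[0,L)\}
\]
cover $Z$, even if $m$ is required to exceed the numbers already chosen. By the
Baire category theorem one of them, $Z_{m_i}$, has an interior point $R$
relative to $Z$. Let $I_i=[L,L')$ and $\rho_i=R\cap I_i$. If $L'$ is large
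enough, then (a) holds because the finitely many points $R^\tau$ lie in $O_i$,
(b) holds because $R$ is interior to $Z_{m_i}$, and (c) holds because $G\rs Z$
is continuous at the points $R^\tau$.

For $i\ge1$ let $\rho^i$ be the union of the sets $\rho_k$ with $k-i$ odd, and
put
\[
c_i=v_{m_{i+1}}-v_{m_{i-1}}=v_{m_{i+1}}(1-v_{m_{i-1}}).
\]
Define $f(j)=c_i\bigl(G(\rho^i\cup\{j\})-G(\rho^i)\bigr)\in B$ for $j\in I_i$,
and let $f$ vanish on $I_0$. Then $f$ is bounded.

Fix a parity. In this paragraph $i$ ranges over the positive integers of that
parity, and $\rho$ is the common value of the $\rho^i$. Let
$T\subseteq\bigcup_iI_i$ meet each $I_i$ in at most one point. By (a), $Z$
contains $\rho\cup T'$ for all $T'\subseteq T$. Remove from $T$ its part above
$I_i$ and apply (c) at $i+1$; then remove its part below $I_i$ and apply (b) at
$i-1$. This gives
\[
\norm{c_i\bigl(G(\rho\cup T)-G(\rho\cup(T\cap I_i))\bigr)}\le2^{2-i}.
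\]
These errors lie in $B$ and are summable, and $\sum_ic_i$ converges strictly to
an element of $1+B$. It follows that $\sum_{j\in T}f(j)$ converges strictly and
is equal, modulo $B$, to $G(\rho\cup T)-G(\rho)$. Hence it represents $x_T$.

Every infinite subset of $W$ contains an infinite set $T$ of this kind, for one
of the two parities, and the subsets of $T$ are again of this kind. So $f$ is
an asymptotic lift.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Choose $\xi$ for which the conclusion of Lemma~\ref{lem:colour} holds with
$\e=1/k$ for every $k\geq1$. The sets $W_{\xi,\eta}$, for $\eta\in2^\NN$, are
almost disjoint subsets of $W_\xi$, and countably many of them can be made
disjoint by finite changes. By Lemma~\ref{lem:cubes}, for each $k$ only
finitely many of them lie outside $\cJ_{2/k}$. So some $W_{\xi,\eta}$ belongs
to every $\cJ_\e$, and Lemma~\ref{lem:stab} applies to it.
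\end{proof}

\subsection{Proof of Proposition~\ref{prop:glue}}
Assume the hypotheses of Proposition~\ref{prop:glue}, and let $\cF$ be the set
of all asymptotic lifts with domain contained in $X$. As a subset of
$(B\sqcup\{*\})^X$, where the isolated point $*$ means `undefined', $\cF$ is
separable and metrizable. Fix $\e>0$. We say that $f$ and $g$ \emph{conflict
at $x$} if both are defined at $x$ and $\norm{f(x)-g(x)}>\e$. A subset of $\cF$
is \emph{tame} if there is $N$ such that the points at which any two of its
members conflict occupy at most $N$ levels.

\begin{lemma}\label{lem:conflicts}
$\cF$ is a countable union of tame sets.
\end{lemma}

\begin{proof}
Let $\Omega_n$ be the countable set of finite $w\subseteq X$ such that
$\lambda[w]$ has at least $4^{2^{n+1}}$ elements, all at least $2^{n+1}$.
Consider the Polish space $P=\prod_n(\Omega_n\times\{0,1\})$, whose factors are
discrete. Join $(f,\alpha)$ and $(g,\beta)$ in $\cF\times P$ if
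$\alpha\ne\beta$ and, at the first $n$ where they differ,
\[
\{\alpha(n),\beta(n)\}=\{(w,0),(w,1)\}
\]
for some $w$ such that $f$ and $g$ conflict at every point of $w$. This graph
is open.

Suppose that $H$ is an uncountable complete subgraph. The second coordinates of
its vertices are distinct. In the tree of their initial segments, a node $t$
has either one immediate successor, or exactly two, which end in $(w_t,0)$ and
$(w_t,1)$ for some $w_t\in\Omega_{|t|}$. List the nodes of the second kind as
$t_0,t_1,\dots$ in order of length. Then $i<2^{|t_i|+1}$, so $(w_{t_i})$ is
wide. Let $g\in\cF$ have a domain that meets every $w_{t_i}$.

By Lemma~\ref{lem:coherent}, for each $(f,\alpha)\in H$ there is $m$ such that
$\norm{f(x)-g(x)}\le\e/2$ for all $x\in\dom f\cap\dom g$ with
$\lambda(x)\ge m$. Two distinct vertices $(f,\alpha)$ and $(f',\alpha')$ of $H$
have the same $m$ and satisfy $\alpha\rs m=\alpha'\rs m$. They split at a node
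$t$ with $|t|\ge m$. A point of $w_t\cap\dom g$ has level at least $m$, so $f$
and $f'$ do not conflict there. This contradicts the fact that the two vertices
are joined.

By $\OCA$, the space $\cF\times P$ is covered by independent sets $H_k$. For a
finite initial segment $t$ of an element of $P$, let $\cF_{k,t}$ be the set of
$f$ such that the section $(H_k)_f$ is dense among the extensions of $t$. By
the Baire category theorem these countably many sets cover $\cF$. Suppose that
$f,g\in\cF_{k,t}$ conflict at every point of some $w\in\Omega_{|t|}$. Pick
$\alpha\in(H_k)_f$ extending $t^\frown(w,0)$ and $\beta\in(H_k)_g$ extending
$t^\frown(w,1)$. Then $(f,\alpha)$ and $(g,\beta)$ are joined, which is
impossible. Every subset of $X$ that occupies enough levels contains an element
of $\Omega_{|t|}$, so $\cF_{k,t}$ is tame.
\end{proof}

\begin{lemma}\label{lem:large}
There is $h\colon X\to B$ such that every sequence in $X$ tending to infinity
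has a subsequence on which some $g\in\cF$ is defined and within $3\e$ of $h$.
\end{lemma}

\begin{proof}
Call $\cG\subseteq\cF$ \emph{small} if some sequence in $X$ tending to infinity
has only finitely many terms in the domain of each member of $\cG$. Call $\cG$
\emph{large} if it is not a countable union of small sets.

The set $\cF$ is large. Indeed, given countably many sequences tending to
infinity, choose a wide $(w_i)$ such that each of the sequences includes $w_i$
for infinitely many $i$. A member of $\cF$ whose domain meets every $w_i$ is
defined at infinitely many terms of each sequence.

By Lemma~\ref{lem:conflicts} there is a large tame set $\cF'$. Consider triples
$(\cG,\cH,w)$ such that $\cG$ and $\cH$ are large subsets of $\cF'$, the set
$w\subseteq X$ is finite, and every member of $\cG$ conflicts with every member
of $\cH$ at every point of $w$. One such triple is $(\cF',\cF',\emptyset)$.
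Since $\cF'$ is tame, we can fix a triple for which $\lambda[w]$ has the
greatest possible size.

Cover $B$ by countably many sets $U$ of diameter at most $\e$. For $x\in X$
write $\cG(x,U)=\{f\in\cG\mid x\in\dom f,\ f(x)\in U\}$. Remove from $\cG$ all
the sets $\cG(x,U)$ that are not large. What remains is a large set $\cG'$.
Define $\cH(x,U)$ and $\cH'$ in the same way. We claim that
\begin{equation}\label{eq:close}
\norm{f(x)-g(x)}\le3\e\quad\text{if }f\in\cG',\ g\in\cH',\
x\in\dom f\cap\dom g,\ \lambda(x)\notin\lambda[w].
\end{equation}
If this fails, take $U\ni f(x)$ and $U'\ni g(x)$. The sets $\cG(x,U)$ and
$\cH(x,U')$ are large, and every member of the first conflicts at $x$ with
every member of the second. Then $(\cG(x,U),\cH(x,U'),w\cup\{x\})$ contradicts
maximality.

Let $h(x)=f(x)$ for some $f\in\cG'$ defined at $x$, if there is one, and let
$h(x)=0$ otherwise. Neither $\cG'$ nor $\cH'$ is small. So every sequence
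tending to infinity has a subsequence that lies in the domain of a member of
$\cG'$, lies in the domain of some $g\in\cH'$, and avoids the levels in
$\lambda[w]$. On this subsequence $\norm{h(x)-g(x)}\le3\e$, by
\eqref{eq:close}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Let $h_k$ be given by Lemma~\ref{lem:large} with $\e=1/k$. By
Lemma~\ref{lem:coherent}, every $g\in\cF$ satisfies
\[
\limsup_{x\to\infty,\ x\in\dom g}\norm{h_k(x)-g(x)}\le3/k .
\]
Every sequence in $X$ tending to infinity has a subsequence in the domain of
some $g\in\cF$. We can therefore choose $n_1<n_2<\cdots$ so that
$\norm{h_i(x)-h_k(x)}\le7/i$ whenever $i\le k$ and $\lambda(x)\ge n_k$. Let
$h(x)=h_k(x)$ if $n_k\le\lambda(x)<n_{k+1}$, and $h(x)=0$ if $\lambda(x)<n_1$.
Then $\norm{h(x)-g(x)}\to0$ as $x\to\infty$ in $\dom g$, for every $g\in\cF$.

Thus every sequence in $X$ tending to infinity has a subsequence $(x_j)$ which,
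for some $g\in\cF$, is matched with $(g(x_j))$ and satisfies
$\sum_j\norm{h(x_j)-g(x_j)}<\infty$. This subsequence is also matched with
$(h(x_j))$.
\end{proof}

\section{Consequences: the Coskey--Farah conjecture}\label{sec:Borel}

From now on $\Lambda\colon\cQ(A)\to\cQ(B)$ is an isomorphism. If $A$ or $B$ is
unital, then both coronas are zero and Theorem~\ref{thmi:Borel} is trivial. So
we assume that neither is.

\begin{lemma}\label{lem:norms}
Let $(a,b)\in\Gamma_\Lambda$. If $(x_j)$ is matched with $(y_j)$ and $(x'_j)$
is matched with $(y'_j)$, then $\norm{ax_j-x'_j}-\norm{by_j-y'_j}\to0$.
\end{lemma}

\begin{proof}
By passing to subsequences, it is enough to treat the case where both norms
converge. The sequences $(ax_j-x'_j)$ and $(by_j-y'_j)$ are null. By two
applications of Lemma~\ref{lem:null}(2), there is an infinite $T$ such that the
two limits are
\[
\Bigl\|\pi\Bigl(a\sum_{j\in T}x_j-\sum_{j\in T}x'_j\Bigr)\Bigr\|
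\quad\text{and}\quad
\Bigl\|\pi\Bigl(b\sum_{j\in T}y_j-\sum_{j\in T}y'_j\Bigr)\Bigr\| .
\]
These are equal because $\Lambda$ is isometric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:Borel}]
Let $h$ be an asymptotic lift on $D$, given by Theorem~\ref{thm:lifting}. Let
$\Gamma$ be the set of $(a,b)\in\cM(A)_{\le1}\times\cM(B)_{\le1}$ such that
\[
\forall k\ge1\ \exists n\ \forall x,x'\in D\quad
\ell(x),\ell(x')\ge n\ \Rightarrow\
\bigl|\,\norm{ax-x'}-\norm{bh(x)-h(x')}\,\bigr|\le1/k .
\]
For fixed $x$ and $x'$ the last inequality defines a closed set of pairs
$(a,b)$. So $\Gamma$ is $F_{\sigma\delta}$, and it remains to show that
$\Gamma=\Gamma_\Lambda$.

Given blocks $x_j\to\infty$ and $x'_j\to\infty$, we can pass to a subsequence
along which both sequences are matched with their images under $h$. Hence
Lemma~\ref{lem:norms} gives $\Gamma_\Lambda\subseteq\Gamma$.

Conversely, let $(a,b)\in\Gamma$. Since $\Lambda$ is an isomorphism, there is
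$c$ with $(c,b)\in\Gamma_\Lambda$. Then $(c,b)\in\Gamma$ as well, and so
\begin{equation}\label{eq:ac}
\norm{ax-x'}-\norm{cx-x'}\to0\quad\text{as }x,x'\to\infty .
\end{equation}
Suppose that $\norm{\pi(a-c)}>\delta>0$. Then $\norm{(a-c)(1-e_j)}>\delta$ for
every $j$, so there is $r_j>j$ with $\norm{(a-c)(e_{r_j}-e_j)}>\delta$. By
Lemma~\ref{lem:null}(1) there are blocks $x_j\to\infty$ with
$\norm{x_j-(e_{r_j}-e_j)}\to0$. Applying it again, to the null sequence
$(ax_j)$, we find blocks $x'_j\to\infty$ with $\norm{ax_j-x'_j}\to0$. Now
\eqref{eq:ac} gives $\norm{cx_j-x'_j}\to0$, and so $\norm{(a-c)x_j}\to0$. This
is a contradiction. Therefore $a-c\in A$ and $(a,b)\in\Gamma_\Lambda$.
\end{proof}

\section{Consequences: isomorphisms of reduced products}\label{sec:redprod}

In this section only, we quote one further result: $\OCA$ implies that every
automorphism of $\cP(\NN)/\Fin$ is induced by a bijection between cofinite
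subsets of $\NN$ \cite[Theorem~1]{DFV}. The first paragraph of the proof
follows \cite[\S6]{MV}.

\begin{proof}[Proof of Theorem~\ref{thmi:redprod}]
Let $A=\bigoplus A_n$ and $B=\bigoplus B_n$. For $S\subseteq\NN$ write $1_S$
for its characteristic function, in either product. A projection in $\cQ(A)$
lifts to a sequence of projections $p_n\in A_n$. If $p_n$ is not central, then
$(1-p_n)A_np_n$ has an element of norm one, and its commutator with $p_n$ has
norm one. So the central projections of $\cQ(A)$ are exactly the $\pi(1_S)$,
and the same holds in $\cQ(B)$. Thus $\Lambda$ induces an automorphism of
$\cP(\NN)/\Fin$. By the quoted result, after discarding finitely many algebras
and reindexing, we may assume that $\Lambda(\pi(1_S))=\pi(1_S)$ for all $S$. In
particular, $\Lambda$ commutes with multiplication by bounded scalar sequences.

Use the approximate identity $e_n=1_{[0,n)}$, so that $D_{n,n+1}$ is dense in
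the unit ball of $A_n$. Let $h$ be an asymptotic lift on $D$. For a contraction
$c\in A_n$, choose $x_n(c)\in D_{n,n+1}$ within $2^{-n}$ of $c$, and let
$\varphi_n(c)$ be the $n$th coordinate of $h(x_n(c))$.

Let $(a,b)\in\Gamma_\Lambda$. The sequence $(1_{\{n\}})$ in $A$ is matched with
$(1_{\{n\}})$ in $B$, and $\norm{a1_{\{n\}}-x_n(a_n)}\to0$. Every subsequence
of $(x_n(a_n))$ has a further subsequence matched with its image under $h$. So
Lemma~\ref{lem:norms} gives $\norm{b1_{\{n\}}-h(x_n(a_n))}\to0$, and hence
$\norm{b_n-\varphi_n(a_n)}\to0$. This shows that the maps $\varphi_n$ lift
$\Lambda$ on the unit ball. Setting
$\varphi_n(c)=\norm c\,\varphi_n(c/\norm c)$ for $\norm c>1$ gives a lift on all
of $\prod A_n$.
\end{proof}

\section{Open questions}\label{sec:questions}

Theorem~\ref{thm:lifting} holds for every $^*$-homomorphism, but we needed an
isomorphism to recover $\Lambda$ from $h$. For general $^*$-homomorphisms
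between coronas of separable $\Cstar$-algebras, Vignati and Yilmaz \cite{VY}
obtain from $\OCA+\MA$ a decomposition into a summand with Borel graph and a
summand with nonmeager kernel. They call this the noncommutative weak Extension
Principle.

\begin{question}
Does the noncommutative weak Extension Principle follow from $\OCA$ alone?
\end{question}

\end{document}
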